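\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{framed}

\newtheorem{axiom}{Axiom}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\title{A Fixed Point Theorem for Non-Monotonic Functions\\ and its Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\'Esik and Rondogiannis proved that, on certain complete lattices stratified by an ordinal, a function that is monotonic at each level has a lexicographically least fixed point. We prove such a theorem with no lattice structure and with levels drawn from an arbitrary partially ordered set. Its hypotheses are spherical completeness, chain-completeness of the strata, and well-foundedness of the support of each element. When the levels are linearly ordered, or more generally have finite width, we show that these three conditions are also necessary. Among the sets stratified by an ordinal, the structures of \'Esik and Rondogiannis turn out to be exactly those on which the fixed points always form a complete lattice. As an application we obtain a least model semantics for a class of logic programs with negation over dense time.
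\end{abstract}

\section{Introduction}

Negation destroys the monotonicity on which the classical semantics of logic programs rests. A weaker property often survives. Interpretations can be divided into levels, and once the lower levels have been fixed, the operator of a program acts monotonically on the next one. This is what happens in the infinite-valued semantics of Rondogiannis and Wadge~\cite{RW05}. \'Esik and Rondogiannis~\cite{ER15} extracted from that semantics an abstract least fixed point theorem, which has since been applied to higher-order logic programming~\cite{CER14}.

Their theorem has been strengthened in several ways. \'Esik~\cite{Esi15} showed, under a variant of the axioms, that the fixed points form a complete lattice. Charalambidis, Chatziagapis and Rondogiannis~\cite{CCR20} simplified the setting and obtained complete lattices of pre-fixed and post-fixed points. In another context, Breuvart~\cite{Bre18} proved that a fixed point exists when the strata are directed-complete. All these results give sufficient conditions, and all rely on induction over the levels. They are discussed further in Section~\ref{sec-related}.

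For monotonic functions much more is known: by a theorem of Markowsky~\cite{Mar76}, least fixed points always exist precisely when the underlying poset is chain-complete. Our purpose is to obtain an equally exact answer in the stratified setting. The answer shows that neither lattices nor a well-ordering of the levels is needed. Our contributions are the following:
\begin{itemize}
\item We prove a least fixed point theorem for sets stratified by an \emph{arbitrary} partial order (Theorem~\ref{thm-main}). It contains the theorem of~\cite{ER15}, asks less of the function, and shows that the set of fixed points again satisfies the axioms. It applies to structures whose lexicographic order is not even chain-complete.

\item We prove the converse (Theorem~\ref{thm-converse}) for every linear order of levels, every partial order of finite width, and every countable partial order without infinite antichains. In particular, the class of structures cannot be enlarged any further in the setting of~\cite{ER15}. The converse fails over every partial order with an infinite antichain.

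\item Over the same orders, we characterize the structures on which a fixed point always exists (Theorem~\ref{thm-existence}) and those on which the fixed points always form a complete lattice (Theorem~\ref{thm-lattice}). Over an ordinal, the latter are exactly the structures of~\cite{ER15}.
\end{itemize}

Section~\ref{sec-overview} recalls the results on which we build. Section~\ref{sec-axioms} introduces the axioms and the main tool, and Section~\ref{sec-models} gives models. Sections~\ref{sec-fixed} and~\ref{sec-converse} contain the fixed point theorem and its converse. Section~\ref{sec-lattice} treats complete lattices of fixed points, and Section~\ref{sec-application} gives the application. Sections~\ref{sec-related} and~\ref{sec-conclusions} discuss related work and open questions.

We assume only the basic theory of ordered sets, and we use the axiom of choice freely.

\section{An Overview of the Stratified Approach}\label{sec-overview}

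The structures of~\cite{ER15}, which we call \emph{ER-models}, consist of a complete lattice $(L,\preceq)$, an ordinal $\kappa>0$, and a preorder $\sqsubseteq_\alpha$ on $L$ for each $\alpha<\kappa$. Let $=_\alpha$ be the equivalence relation of $\sqsubseteq_\alpha$, let $\sqsubset_\alpha$ be its strict part, and put
\[
[x]_\alpha=\{y: y=_\alpha x\},\qquad (x]_\alpha=\{y: y=_\beta x \mbox{ for all }\beta<\alpha\}.
\]
Four conditions are imposed:
\begin{itemize}
\item[(E1)] If $\alpha<\beta$ and $x\sqsubseteq_\beta y$, then $x=_\alpha y$.
\item[(E2)] If $x=_\alpha y$ for all $\alpha$, then $x=y$.
\item[(E3)] Each $X\subseteq(x]_\alpha$ has a $\sqsubseteq_\alpha$-upper bound $y\in(x]_\alpha$ such that $y\sqsubseteq_\alpha z$ and $y\preceq z$ for every $\sqsubseteq_\alpha$-upper bound $z\in(x]_\alpha$ of $X$.
\item[(E4)] Each class $[x]_\alpha$ is closed under $\preceq$-suprema of nonempty subsets.
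\end{itemize}
The lexicographic order is given by $x\sqsubseteq y$ iff $x=y$ or $x\sqsubset_\alpha y$ for some $\alpha$. A \emph{pre-fixed point} of $f$ is an $x$ with $f(x)\sqsubseteq x$, and a \emph{post-fixed point} is defined dually. We write $\Fix(f)$ for the set of fixed points.

\begin{theorem}[\cite{ER15}]\label{thm-ER}
In an ER-model, every function that preserves all the relations $\sqsubseteq_\alpha$ has a $\sqsubseteq$-least pre-fixed point, and this is a fixed point.
\end{theorem}

We shall derive this theorem again. Our proofs use two classical results about monotonic functions. A poset is \emph{chain-complete} if every chain, including the empty one, has a supremum.

\begin{theorem}[\cite{Mar76}]\label{thm-Mar}
Let $Q$ be a nonempty poset.
\begin{itemize}
\item[(a)] If $Q$ is chain-complete and $g:Q\to Q$ is monotonic, then $\Fix(g)$ is chain-complete in the induced order, and its least element is the least pre-fixed point of $g$.
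\item[(b)] If every monotonic $g:Q\to Q$ has a least fixed point, then $Q$ is chain-complete.
\end{itemize}
\end{theorem}

\begin{theorem}[\cite{Tar55}]\label{thm-Tar}
The fixed points of a monotonic function on a complete lattice form a complete lattice in the induced order.
\end{theorem}

The pre-fixed points and the post-fixed points also form complete lattices, since they are closed under infima and under suprema respectively.

\section{Axioms and their Consequences}\label{sec-axioms}

We present the axioms in Subsection~\ref{sub-axioms} and their elementary consequences in Subsection~\ref{sub-cons}. Subsection~\ref{sub-local} develops the tool that replaces induction over the levels.

\subsection{The Axioms}\label{sub-axioms}

Fix a poset $(\Gamma,\le)$, whose elements we call \emph{levels}. A \emph{down-set} is a downward closed subset of $\Gamma$. Each level $\alpha$ determines the down-sets
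\[
\dn\alpha=\{\beta:\beta\le\alpha\},\qquad N_\alpha=\{\beta:\beta\not\ge\alpha\}.
\]
A subset of $\Gamma$ is \emph{well-founded} if it contains no infinite strictly decreasing sequence. The union of two well-founded sets is well-founded.

Let $L$ be a nonempty set with a preorder $\sqsubseteq_\alpha$ for each $\alpha\in\Gamma$. We define $=_\alpha$, $\sqsubset_\alpha$, $[x]_\alpha$ and $(x]_\alpha$ as before. We write $x=_Dy$ if $x=_\beta y$ for all $\beta\in D$, and $x=_{<\alpha}y$ if $x=_\beta y$ for all $\beta<\alpha$. The first three axioms say what it means for $L$ to be divided into levels.

\begin{framed}
\begin{axiom}\label{ax1}
If $x\sqsubseteq_\alpha y$, then $x=_{<\alpha}y$.
\end{axiom}
\begin{axiom}\label{ax2}
If $x=_\Gamma y$, then $x=y$. If $x\neq_\beta y$, then there is some $\alpha\le\beta$ with $x=_{<\alpha}y$ and $x\neq_\alpha y$.
\end{axiom}
\begin{axiom}\label{ax3}
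If $D,E$ are down-sets and $x=_{D\cap E}y$, then there is some $z$ with $z=_Dx$ and $z=_Ey$.
\end{axiom}
\end{framed}

\begin{definition}
When Axioms 1--3 hold, we call $L$ a \emph{stratified set} over $\Gamma$. Its \emph{lexicographic order} is defined by
\[
x\sqsubseteq y\quad\mbox{iff}\quad x\sqsubseteq_\alpha y\mbox{ for every $\alpha$ such that }x=_{<\alpha}y.
\]
\end{definition}

Axiom~\ref{ax3} is the gluing condition familiar from sheaves. It holds automatically when $\Gamma$ is linear, because one of $D,E$ then contains the other. The second half of Axiom~\ref{ax2} holds automatically when $\Gamma$ is well-founded. So over an ordinal, a stratified set is just a set satisfying (E1) and (E2).

The \emph{stratum} $Q_\alpha(x)$ is the poset of the classes $[y]_\alpha$ with $y\in(x]_\alpha$, ordered by $\sqsubseteq_\alpha$. It lists the possible values at level $\alpha$ once the lower levels have been fixed as in $x$. The \emph{support} of $x$ is
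\[
\supp(x)=\{\alpha: [x]_\alpha\mbox{ is not a least element of }Q_\alpha(x)\}.
\]
The remaining axioms are the hypotheses of the fixed point theorem. The first of them is a form of the spherical completeness of ultrametric spaces.

\begin{framed}
\begin{axiom}\label{ax4}
Let $\lambda$ be a limit ordinal. Let $D_i$ be down-sets and $x_i\in L$, for $i<\lambda$, such that $D_i\subseteq D_j$ and $x_i=_{D_i}x_j$ whenever $i<j$. Then there is some $x$ with $x=_{D_i}x_i$ for all $i<\lambda$.
\end{axiom}
\begin{axiom}\label{ax5}
Every stratum is chain-complete.
\end{axiom}
\begin{axiom}\label{ax6}
The support of every element is well-founded.
\end{axiom}
\end{framed}

\begin{definition}
A \emph{model} is a stratified set that satisfies Axioms 4--6.
\end{definition}

\subsection{Some Consequences of the Axioms}\label{sub-cons}

\begin{lemma}\label{lem-basic}
The following hold in every stratified set.
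\begin{itemize}
\item[(a)] If $x\sqsubseteq y\sqsubseteq z$ and $x=_Dz$ for a down-set $D$, then $x=_Dy$.
\item[(b)] The relation $\sqsubseteq$ is a partial order.
\item[(c)] If $\Gamma$ is linear, then $x\sqsubseteq y$ iff $x=y$ or $x\sqsubset_\alpha y$ for some $\alpha$.
\item[(d)] Every class in $Q_\alpha(x)$ contains some $z$ with $z=_{N_\alpha}x$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Otherwise Axiom~\ref{ax2} gives $\alpha\in D$ with $x=_{<\alpha}y$ and $x\ne_\alpha y$. Then also $y=_{<\alpha}z$, so $x\sqsubseteq_\alpha y\sqsubseteq_\alpha z=_\alpha x$, a contradiction.

(b) Reflexivity is clear. Antisymmetry follows from (a) with $z=x$ and $D=\Gamma$. If $x\sqsubseteq y\sqsubseteq z$ and $x=_{<\alpha}z$, then (a) gives $x=_{<\alpha}y=_{<\alpha}z$. Hence $x\sqsubseteq_\alpha y\sqsubseteq_\alpha z$, which proves transitivity.

(c) If $x\neq y$, there is exactly one $\alpha$ with $x=_{<\alpha}y$ and $x\ne_\alpha y$. Both sides of the equivalence say that $x\sqsubseteq_\alpha y$ for this $\alpha$.

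(d) Let $y\in(x]_\alpha$. Since $N_\alpha\cap\dn\alpha=\{\beta:\beta<\alpha\}$, Axiom~\ref{ax3} gives $z$ with $z=_{N_\alpha}x$ and $z=_\alpha y$.
\end{proof}

By (c), our order is that of~\cite{ER15} when $\Gamma$ is an ordinal.

\subsection{Local Conditions}\label{sub-local}

Since $\Gamma$ need not have a minimal element, we cannot build elements from the bottom level upwards. Instead we start from an arbitrary element and repeatedly repair a minimal level at which it is wrong.

\begin{definition}
A \emph{local condition} is a family $(C_\alpha)_{\alpha\in\Gamma}$ of subsets of $L$ such that:
\begin{itemize}
\item[(C1)] each $C_\alpha$ is a union of $=_\alpha$-classes;
\item[(C2)] $C_\alpha\cap(x]_\alpha\neq\emptyset$ for all $x$ and $\alpha$;
\item[(C3)] for each $x$, the set $\{\alpha:x\notin C_\alpha\}$ is empty or has a minimal element.
\end{itemize}
Its \emph{solution set} is $C=\bigcap_\alpha C_\alpha$.
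\end{definition}

\begin{lemma}\label{lem-extension}
Let $L$ be a stratified set satisfying Axiom~\ref{ax4}, and let $(C_\alpha)$ be a local condition. If $D$ is a down-set and $x\in C_\alpha$ for all $\alpha\in D$, then there is some $y\in C$ with $y=_Dx$. In particular, $C\ne\emptyset$.
\end{lemma}

\begin{proof}
By transfinite recursion we construct elements $x_i$ and down-sets $D_i$ such that $x_i\in C_\alpha$ for all $\alpha\in D_i$, and such that $D_i\subsetneq D_j$ and $x_i=_{D_i}x_j$ whenever $i<j$. We start with $(x_0,D_0)=(x,D)$ and stop as soon as $x_i\in C$.

At a limit $j$, put $D_j=\bigcup_{i<j}D_i$ and obtain $x_j$ from Axiom~\ref{ax4}. By (C1), $x_j\in C_\alpha$ for all $\alpha\in D_j$.

Suppose that $x_i\notin C$. By (C3), there is a minimal $\alpha$ with $x_i\notin C_\alpha$. By (C2), there is some $z\in C_\alpha$ with $z=_{<\alpha}x_i$. Since $\alpha\notin D_i$, we have $x_i=_{D_i\cap\dn\alpha}z$. Axiom~\ref{ax3} gives $x_{i+1}$ with $x_{i+1}=_{D_i}x_i$ and $x_{i+1}=_{\dn\alpha}z$. Put $D_{i+1}=D_i\cup\dn\alpha$. By (C1) and the minimality of $\alpha$, we have $x_{i+1}\in C_\beta$ for all $\beta\in D_{i+1}$.

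The sets $D_i\subseteq\Gamma$ increase strictly, so the construction stops. Its last element is the required $y$. Taking $D=\emptyset$ shows that $C\neq\emptyset$.
\end{proof}

\begin{lemma}\label{lem-sub}
Under the same assumptions on $L$ and $(C_\alpha)$, the set $C$ with the restricted preorders is a stratified set satisfying Axiom~\ref{ax4}. For $x\in C$, the map $q\mapsto q\cap C$ is an isomorphism from the subposet
\[
\{q\in Q_\alpha(x):q\subseteq C_\alpha\}
\]
onto the stratum of $C$ at $x$ and $\alpha$. If $L$ satisfies Axiom~\ref{ax6}, then so does $C$.
\end{lemma}

\begin{proof}
Axioms~\ref{ax1} and~\ref{ax2} pass to all subsets. Given an instance of Axiom~\ref{ax3} or Axiom~\ref{ax4} in $C$, take a witness in $L$. By (C1), it lies in $C_\alpha$ for each $\alpha$ in the union of the down-sets involved. Lemma~\ref{lem-extension} gives an element of $C$ that agrees with it on this union, and this element is a witness in $C$.

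Let $q\in Q_\alpha(x)$. If $q$ meets $C$, then $q\subseteq C_\alpha$ by (C1). Conversely, let $y\in q\subseteq C_\alpha$. Since $y=_{<\alpha}x\in C$, we have $y\in C_\beta$ for all $\beta\le\alpha$. So $q$ meets $C$, by Lemma~\ref{lem-extension} with $D=\dn\alpha$. This gives the isomorphism.

Finally, if $[x]_\alpha$ is least in $Q_\alpha(x)$, it is least in the subposet. So the support of $x$ in $C$ is contained in its support in $L$.
\end{proof}

The lexicographic order of $C$ is clearly the restriction of that of $L$.

\begin{lemma}\label{lem-bottom}
Every model has an element with empty support.
\end{lemma}

\begin{proof}
Put $C_\alpha=\{x:\alpha\notin\supp(x)\}$. Then (C1) is clear, (C2) holds because strata have least elements, and (C3) follows from Axiom~\ref{ax6}. Apply Lemma~\ref{lem-extension}.
\end{proof}

\section{Certain Models of the Axioms}\label{sec-models}

\subsection{The Models of \'Esik and Rondogiannis}

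\begin{proposition}\label{prop-ER}
Every ER-model is a model over $\kappa$, and its strata are complete lattices.
\end{proposition}

\begin{proof}
Axioms 1--3 follow from (E1) and (E2), and Axiom~\ref{ax6} is trivial over an ordinal. By (E3), every subset of a stratum has a supremum.

For Axiom~\ref{ax4}, let $D=\bigcup_iD_i$. For $\beta\in D$ put $c_\beta=[x_i]_\beta$, where $i$ is any index with $\beta\in D_i$. Applying (E3) to $\{x_i\}$ shows that $c_\beta$ has a $\preceq$-least element $y_\beta$. For $\beta\le\gamma$ in $D$ we have $y_\gamma\in c_\gamma\subseteq c_\beta$, and so $y_\beta\preceq y_\gamma$. Let $y$ be the $\preceq$-supremum of all the $y_\gamma$. For each $\beta\in D$, it is also the supremum of those with $\gamma\ge\beta$. Hence $y\in c_\beta$ by (E4).
\end{proof}

\subsection{Hahn Products}\label{sub-Hahn}

Let $\Gamma$ be any poset, and let $P_\alpha$ be a chain-complete poset with least element $\bot$, for each $\alpha\in\Gamma$. The \emph{Hahn product} $H$ consists of those $x\in\prod_\alpha P_\alpha$ for which $\{\alpha:x(\alpha)\ne\bot\}$ is well-founded. Put $x\sqsubseteq_\alpha y$ iff $x(\beta)=y(\beta)$ for all $\beta<\alpha$ and $x(\alpha)\le y(\alpha)$.

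\begin{proposition}\label{prop-Hahn}
$H$ is a model.
\end{proposition}

\begin{proof}
For a down-set $D$, the relation $x=_Dy$ means that $x$ and $y$ coincide on $D$. Axiom~\ref{ax1} is clear. Axiom~\ref{ax2} holds because two elements of $H$ differ on a well-founded set. For Axiom~\ref{ax3}, let $z$ equal $x$ on $D$ and $y$ elsewhere.

For Axiom~\ref{ax4}, let $x$ equal $x_i$ on $D_i$, for each $i$, and $\bot$ outside $\bigcup_iD_i$. A decreasing sequence of levels at which $x$ is not $\bot$ starts in some $D_i$ and stays there. It is therefore finite, and so $x\in H$.

Lastly, $Q_\alpha(x)\cong P_\alpha$ and $\supp(x)=\{\alpha:x(\alpha)\neq\bot\}$, which gives Axioms~\ref{ax5} and~\ref{ax6}.
\end{proof}

\begin{example}\label{ex-N}
Let $\Gamma$ be the negative integers and let each $P_\alpha$ be the chain $\{0,1\}$. The elements of $H$ have finite support, and $x\mapsto\sum_{n\ge1}x(-n)2^{n-1}$ is an isomorphism from $(H,\sqsubseteq)$ onto $(\mathbb N,\le)$. So the lexicographic order of a model need not be chain-complete. The lexicographic order of an ER-model is always a complete lattice~\cite{ER15}, so no ER-model induces this order, however its levels are chosen.
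\end{example}

\section{The Fixed Point Theorem}\label{sec-fixed}

\begin{definition}
Let $L$ be a stratified set. A function $f:L\to L$ is \emph{stratified monotonic} if it preserves every $\sqsubseteq_\alpha$. It is \emph{conditionally monotonic} if, for all $x,y$ and $\alpha$,
\[
x\sqsubseteq_\alpha y\ \mbox{ and }\ f(x)=_{<\alpha}x\quad\mbox{imply}\quad f(x)\sqsubseteq_\alpha f(y).
\]
\end{definition}

The first property is the hypothesis of~\cite{ER15}. The second is weaker: it asks for monotonicity at a level only where the fixed point equation already holds at all lower levels.

\begin{lemma}\label{lem-local}
Let $f$ be conditionally monotonic and let $f(x)=_{<\alpha}x$. Then $f$ maps $(x]_\alpha$ into itself, and $f_{x,\alpha}([y]_\alpha)=[f(y)]_\alpha$ defines a monotonic function on $Q_\alpha(x)$.
\end{lemma}

\begin{proof}
Let $y\in(x]_\alpha$ and $\beta<\alpha$. From $x\sqsubseteq_\beta y$ and $f(x)=_{<\beta}x$ we get $f(x)\sqsubseteq_\beta f(y)$. By Axiom~\ref{ax1},
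\[
f(y)=_{<\beta}f(x)=_{<\beta}x=_{<\beta}y.
\]
So conditional monotonicity also applies to $y\sqsubseteq_\beta x$, and gives $f(y)\sqsubseteq_\beta f(x)$. Hence $f(y)=_\beta f(x)=_\beta x$, which proves that $f(y)\in(x]_\alpha$. Thus every $y\in(x]_\alpha$ satisfies $f(y)=_{<\alpha}y$, and therefore $f$ preserves $\sqsubseteq_\alpha$ on $(x]_\alpha$.
\end{proof}

We call the functions $f_{x,\alpha}$ the \emph{local functions} of $f$. In the next lemma, $R$ stands for one of $=$, $\sqsubseteq$, $\sqsupseteq$, and $R_\alpha$ for the corresponding relation at level $\alpha$.

\begin{lemma}\label{lem-solutions}
Let $L$ be a stratified set satisfying Axiom~\ref{ax4}. Let $f$ be conditionally monotonic, and suppose that each of its local functions has a fixed point. Then $S=\{x:f(x)\mathrel{R}x\}$ is the solution set of a local condition, and in particular is nonempty. For $x\in S$, the stratum of $S$ at $x$ and $\alpha$ is isomorphic to
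\[
\{q\in Q_\alpha(x):f_{x,\alpha}(q)\mathrel{R_\alpha}q\}
\]
if $f(x)=_{<\alpha}x$, and to $Q_\alpha(x)$ otherwise.
\end{lemma}

\begin{proof}
Put
\[
C_\alpha=\{x: \mbox{if $f(x)=_{<\alpha}x$, then $f(x)\mathrel{R_\alpha}x$}\}.
\]
Then $S=\bigcap_\alpha C_\alpha$. This is the definition of $\sqsubseteq$ when $R$ is $\sqsubseteq$ or $\sqsupseteq$, and it follows from Axiom~\ref{ax2} when $R$ is equality.

By Lemma~\ref{lem-local}, either all elements $y$ of $(x]_\alpha$ satisfy $f(y)=_{<\alpha}y$, or none does. In the first case, $C_\alpha\cap(x]_\alpha$ is the union of the classes $q$ with $f_{x,\alpha}(q)\mathrel{R_\alpha}q$, and there is at least one such class. In the second case, $(x]_\alpha\subseteq C_\alpha$. This proves (C1) and (C2).

If $x\notin C_\alpha$, then $f(x)=_{<\alpha}x$, so $x\in C_\beta$ for all $\beta<\alpha$. This proves (C3). The remaining assertions follow from Lemmas~\ref{lem-extension} and~\ref{lem-sub}.
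\end{proof}

\begin{theorem}\label{thm-main}
Let $L$ be a model over an arbitrary poset $\Gamma$, and let $f:L\to L$ be conditionally monotonic. Then:
\begin{itemize}
\item[(a)] $\Fix(f)$ is a model;
\item[(b)] $f$ has a $\sqsubseteq$-least pre-fixed point $m$, which is also its least fixed point;
\item[(c)] $m$ is the only fixed point such that, for every $\alpha$, the class $[m]_\alpha$ is the least fixed point of $f_{m,\alpha}$.
\end{itemize}
\end{theorem}

\begin{proof}
By Axiom~\ref{ax5} and Theorem~\ref{thm-Mar}(a), the fixed points of each local function form a chain-complete poset, which is in particular nonempty. By Lemmas~\ref{lem-solutions} and~\ref{lem-sub}, $\Fix(f)$ is a stratified set satisfying Axioms~\ref{ax4} and~\ref{ax6}, and its stratum at $x$ and $\alpha$ is isomorphic to $\Fix(f_{x,\alpha})$. So Axiom~\ref{ax5} holds too, which proves (a).

By Lemma~\ref{lem-bottom}, the model $\Fix(f)$ has an element $m$ with empty support. This says that $[m]_\alpha$ is the least fixed point of $f_{m,\alpha}$ for every $\alpha$.

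Let $f(z)\sqsubseteq z$, and let $\alpha$ be any level with $m=_{<\alpha}z$. By Lemma~\ref{lem-local}, $f(z)=_{<\alpha}z$, and so $f(z)\sqsubseteq_\alpha z$. Thus $[z]_\alpha$ is a pre-fixed point of $f_{m,\alpha}$, and Theorem~\ref{thm-Mar}(a) gives $m\sqsubseteq_\alpha z$. Hence $m\sqsubseteq z$, which proves (b). This argument shows that any fixed point with the property in (c) is the least one, so (c) follows.
\end{proof}

By Proposition~\ref{prop-ER}, Theorem~\ref{thm-ER} is a special case. Part (a) also allows the theorem to be iterated, in the usual way (compare~\cite{KP18}).

\begin{corollary}
Finitely many pairwise commuting, conditionally monotonic functions on a model have a least common fixed point.
\end{corollary}

\begin{proof}
If $f$ is one of the functions, the others restrict to commuting, conditionally monotonic functions on the model $\Fix(f)$. Use induction on the number of functions.
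\end{proof}

\section{The Converse of the Fixed Point Theorem}\label{sec-converse}

Throughout this section $L$ is a stratified set. From the failure of any one of Axioms 4--6 we construct a stratified monotonic function without a least fixed point. For Axiom~\ref{ax4} we need an assumption on $\Gamma$.

\subsection{The Necessity of Axioms 5 and 6}

\begin{lemma}\label{lem-lift}
For every monotonic function $g$ on a stratum $Q=Q_\alpha(a)$, there is a stratified monotonic $f:L\to L$ such that the posets $\Fix(f)$ and $\Fix(g)$ are isomorphic.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-basic}(d), we can choose $s(q)\in q$ with $s(q)=_{N_\alpha}a$, for each $q\in Q$. The elements $s(q)$ all agree on $N_\alpha$, and distinct ones differ at $\alpha$. Hence $s(q)\sqsubseteq s(q')$ iff $q\sqsubseteq_\alpha q'$. Define
\[
f(u)=\begin{cases}s(g([u]_\alpha))&\mbox{if }u\in(a]_\alpha,\\ s([a]_\alpha)&\mbox{otherwise.}\end{cases}
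\]
All values of $f$ lie in $s(Q)$, and $f(s(q))=s(g(q))$. So $\Fix(f)=s(\Fix(g))$.

Let $u\sqsubseteq_\beta v$. If $\beta\in N_\alpha$, then $f(u)=_\beta a=_\beta f(v)$. If $\beta>\alpha$, then $u=_\alpha v$ and so $f(u)=f(v)$. If $\beta=\alpha$, then $u$ and $v$ are both inside or both outside $(a]_\alpha$. In either case $f(u)\sqsubseteq_\alpha f(v)$, because $g$ is monotonic.
\end{proof}

\begin{lemma}\label{lem-support}
If every stratum has a least element and Axiom~\ref{ax6} fails, then some stratified monotonic function has no least fixed point.
\end{lemma}

\begin{proof}
Let $\alpha_0>\alpha_1>\cdots$ belong to $\supp(x)$. Applying Lemma~\ref{lem-basic}(d) to the least element of $Q_{\alpha_n}(x)$, we obtain $y_n$ with
\[
y_n\sqsubset_{\alpha_n}x\quad\mbox{and}\quad y_n=_{N_{\alpha_n}}x.
\]
Put $y_{-1}=x$. For $u\in L$ let $A(u)=\{n\geq 0:x\not\sqsubseteq_{\alpha_n}u\}$. Let $k(u)=\max A(u)$ if $A(u)$ is finite and nonempty, and $k(u)=-1$ otherwise. Define $f(u)=y_{k(u)}$.

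{\it Claim:} $f$ is stratified monotonic.

Let $u\sqsubseteq_\beta v$. If no $\alpha_n$ satisfies $\alpha_n\le\beta$, then $f(u)=_\beta x=_\beta f(v)$. Otherwise let $n$ be least with $\alpha_n\le\beta$. For $j>n$ we have $\alpha_j<\beta$, and so $u=_{\alpha_j}v$. Thus $A(u)$ and $A(v)$ contain the same numbers above $n$. If they contain any, then $k(u)=k(v)$ and we are done.

Suppose they contain none. Note that $y_k=_\beta x$ for all $k<n$. So for $w\in\{u,v\}$ we have $f(w)=y_n$ if $n\in A(w)$, and $f(w)=_\beta x$ otherwise. If $\beta>\alpha_n$, then $n\in A(u)$ iff $n\in A(v)$, so $f(u)=_\beta f(v)$. If $\beta=\alpha_n$, then $n\in A(v)$ implies $n\in A(u)$. Since $y_n\sqsubseteq_\beta x$, we get $f(u)\sqsubseteq_\beta f(v)$. This proves the claim.

We have $k(y_n)=n$ for all $n\ge-1$, so $\Fix(f)=\{y_n:n\geq-1\}$. For $k<n$ we have $y_n\sqsubset_{\alpha_n}x=_{\alpha_n}y_k$, and hence $y_k\not\sqsubseteq y_n$. So no fixed point is least.
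\end{proof}

\subsection{The Necessity of Axiom 4}

\begin{definition}
A poset is \emph{thin} if it has no infinite antichain and each of its nonempty directed subsets contains a cofinal chain.
\end{definition}

Linear orders are thin, and so are countable posets without infinite antichains. Posets of finite width are thin as well. Indeed, by Dilworth's theorem~\cite{Dil50} each subset of such a poset is a union of finitely many chains, and if the subset is directed, one of these chains is cofinal in it.

\begin{lemma}\label{lem-spherical}
If $\Gamma$ is thin and Axiom~\ref{ax4} fails, then some stratified monotonic function has no fixed point.
\end{lemma}

\begin{proof}
Choose a counterexample $(x_i,D_i)_{i<\lambda}$ to Axiom~\ref{ax4} with $\lambda$ as small as possible. Let $D=\bigcup_iD_i$. For $\alpha\in D$ put $c_\alpha=[x_i]_\alpha$, where $i$ is any index with $\alpha\in D_i$. Note that $c_\alpha\subseteq c_\beta$ when $\beta\le\alpha$.

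Say that $z$ \emph{realizes} a down-set $E\subseteq D$ if $z\in c_\alpha$ for all $\alpha\in E$. Call $E$ \emph{good} if some element realizes it, and \emph{bad} otherwise. Then $D$ is bad, while $\emptyset$, each $D_i$, and each $\dn\alpha$ with $\alpha\in D$ are good. A down-set contained in a good one is good. By Axiom~\ref{ax3}, a finite union of good down-sets is good.

{\it Claim 1:} There is a bad $J$ such that $J\cap N_\alpha$ is good for every $\alpha\in J$.

Suppose not. We construct bad down-sets $E_0=D\supseteq E_1\supseteq\cdots$ and pairwise incomparable levels $\beta_n\in E_n\setminus E_{n+1}$, which contradicts thinness. Suppose that $E_n$ and $\beta_0,\ldots,\beta_{n-1}$ are given. Let $G=\bigcup_{k<n}\dn\beta_k$, and let $E'$ be the down-set generated by $E_n\setminus G$. Since $G$ is good and $E'\subseteq E_n\subseteq E'\cup G$, the set $E'$ is bad. By our supposition, there is some $\alpha\in E'$ such that $E_{n+1}=E'\cap N_\alpha$ is bad. Choose $\beta_n\in E_n\setminus G$ with $\beta_n\ge\alpha$. Then $\beta_n\notin E_{n+1}$. For $k<n$, we have $\beta_n\not\le\beta_k$ because $\beta_n\notin G$, and $\beta_k\not\le\beta_n$ because $\beta_k\notin E_n$.

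{\it Claim 2:} $J$ contains a strictly increasing cofinal sequence $(\alpha_i)_{i<\mu}$, where $\mu\le\lambda$ is a limit ordinal.

Being bad, $J$ is nonempty and has no greatest element. It is directed: if $\alpha,\beta\in J$ had no common upper bound in $J$, then $J$ would be the union of the good sets $J\cap N_\alpha$ and $J\cap N_\beta$. So $J$ contains a cofinal chain $K$. Since $D_i$ is good, we can choose $\gamma_i\in K\setminus D_i$ for each $i<\lambda$. Every element of $K$ lies in some $D_i$ and is then below $\gamma_i$. So the cofinality of $K$ is at most $\lambda$, and the claim follows.

Write $M_i=N_{\alpha_i}$. These down-sets increase with $i$.

{\it Claim 3:} There are elements $z_i$, for $i<\mu$, such that $z_i$ realizes $J\cap M_i$, and $z_i=_{M_i}z_j$ whenever $i<j$.

Suppose that $z_i$ has been constructed for all $i<j$, and let $M=\bigcup_{i<j}M_i$. There is some $w$ with $w=_{M_i}z_i$ for all $i<j$. This is trivial if $j$ is $0$ or a successor. If $j$ is a limit, it follows from $j<\lambda$ and the minimality of $\lambda$. The element $w$ realizes $J\cap M$. By Claim 1, some $w'$ realizes $J\cap M_j$. Then $w$ and $w'$ agree on the intersection of $M$ with $J\cap M_j$. Axiom~\ref{ax3} gives $z_j$ with $z_j=_Mw$ and $z_j=_{J\cap M_j}w'$, as required.

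We can now define the function. No element realizes $J$, so for each $u\in L$ there is a least $i(u)<\mu$ with $u\notin c_{\alpha_{i(u)}}$. Put
\[
f(u)=z_{i(u)+1}.
\]
Since $\alpha_i\in J\cap M_{i+1}$ for all $i$, we have $f(u)\in c_{\alpha_{i(u)}}$. Hence $f(u)\neq u$.

Finally we show that $u=_{<\beta}v$ implies $f(u)=_\beta f(v)$. By Axiom~\ref{ax1}, this makes $f$ stratified monotonic. We may assume that $i=i(u)<i(v)$. Then $v\in c_{\alpha_i}$ and $u\notin c_{\alpha_i}$, so $\alpha_i\not<\beta$. Hence $\alpha_{i+1}\not\le\beta$, that is, $\beta\in M_{i+1}$. Claim 3 gives $z_{i+1}=_\beta z_{i(v)+1}$.
\end{proof}

\subsection{The Characterization}

\begin{theorem}\label{thm-converse}
Let $L$ be a stratified set over a thin poset, for example over any linear order. The following are equivalent:
\begin{itemize}
\item[(a)] $L$ is a model.
\item[(b)] Every conditionally monotonic function on $L$ has a least pre-fixed point, and this is a fixed point.
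\item[(c)] Every stratified monotonic function on $L$ has a least fixed point.
\end{itemize}
Over an arbitrary poset, the same equivalence holds for all stratified sets that satisfy Axiom~\ref{ax4}.
\end{theorem}

\begin{proof}
Theorem~\ref{thm-main} shows that (a) implies (b), and (b) clearly implies (c). Assume (c). By Lemma~\ref{lem-lift}, every monotonic function on a stratum has a least fixed point. So Axiom~\ref{ax5} holds by Theorem~\ref{thm-Mar}(b), and then Axiom~\ref{ax6} holds by Lemma~\ref{lem-support}. If $\Gamma$ is thin, Axiom~\ref{ax4} holds by Lemma~\ref{lem-spherical}.
\end{proof}

In particular, for a nonempty set satisfying (E1) and (E2), the conclusion of Theorem~\ref{thm-ER} holds \emph{if and only if} Axioms~\ref{ax4} and~\ref{ax5} do. The same lemmas settle the question of mere existence.

\begin{theorem}\label{thm-existence}
Let $L$ be a stratified set over a thin poset. Every stratified monotonic function on $L$ has a fixed point iff Axiom~\ref{ax4} holds and every monotonic function on every stratum has a fixed point.
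\end{theorem}

\begin{proof}
Sufficiency is given by Lemma~\ref{lem-solutions}, and necessity by Lemmas~\ref{lem-lift} and~\ref{lem-spherical}.
\end{proof}

Some restriction on $\Gamma$ is unavoidable in both theorems.

\begin{proposition}\label{prop-antichain}
If $\Gamma$ has an infinite antichain, then there is a stratified set over $\Gamma$ that violates Axiom~\ref{ax4} and on which every stratified monotonic function has a least fixed point.
\end{proposition}

\begin{proof}
Let $A=\{\alpha_0,\alpha_1,\ldots\}$ be an antichain. Form the Hahn product with $P_\alpha=\{0,1\}$ for $\alpha\in A$ and $P_\alpha=\{0\}$ otherwise. Let $L$ consist of its elements of finite support. Axioms 1--3 hold as in Proposition~\ref{prop-Hahn}. Axiom~\ref{ax4} fails when $x_n$ is the element with support $\{\alpha_0,\ldots,\alpha_n\}$ and $D_n=\bigcup_{k\le n}\dn\alpha_k$.

For $\alpha\in A$, we have $x\sqsubseteq_\alpha y$ iff $x(\alpha)\le y(\alpha)$. So a stratified monotonic $f$ satisfies $f(x)(\alpha)=g_\alpha(x(\alpha))$ for some monotonic $g_\alpha$ on $\{0,1\}$. The least fixed point of $g_\alpha$ is $g_\alpha(0)$. Hence the image under $f$ of the constant $0$ is a fixed point that lies pointwise, and so lexicographically, below every other.
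\end{proof}

Thus, for countable $\Gamma$, the equivalence in Theorem~\ref{thm-converse} holds for all stratified sets over $\Gamma$ exactly when $\Gamma$ has no infinite antichain.

\begin{remark}
Over a linear order, Axiom~\ref{ax2} is itself necessary. Assume only Axiom~\ref{ax1}, define $\sqsubseteq$ as in Section~\ref{sec-overview}, and suppose that (c) of Theorem~\ref{thm-converse} holds. Given $x\ne y$, let $D=\{\alpha:x=_\alpha y\}$ and $B=\{z:z=_Dx\}$. Consider the function that fixes $B$ pointwise and sends everything else to $x$. It is stratified monotonic: its values all agree on $D$, and for $\alpha\notin D$ two $\sqsubseteq_\alpha$-comparable elements are both inside or both outside $B$. So $B$ has a least element $m$. Let $\gamma$ be the smaller of the one or two levels $\alpha$ at which $m\sqsubset_\alpha x$ or $m\sqsubset_\alpha y$. Then $x=_{<\gamma}m=_{<\gamma}y$ and $\gamma\notin D$, which gives Axiom~\ref{ax2}.
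\end{remark}

\section{Complete Lattices of Fixed Points}\label{sec-lattice}

We now determine what the stronger hypotheses of~\cite{ER15} are needed for. A level $\alpha$ is \emph{branching} for $x$ if $Q_\alpha(x)$ has more than one element.

\begin{definition}
A \emph{lattice model} is a model in which every stratum is a complete lattice and the branching levels of each element form a well-founded set.
\end{definition}

\begin{lemma}\label{lem-complete}
If $L$ is a lattice model, then $(L,\sqsubseteq)$ is a complete lattice.
\end{lemma}

\begin{proof}
Let $X\subseteq L$. Let $C_\alpha$ consist of those $y$ for which $[y]_\alpha$ is the supremum in $Q_\alpha(y)$ of $\{[x]_\alpha:x\in X\cap(y]_\alpha\}$. Then (C1) and (C2) are clear. Condition (C3) holds because $y\notin C_\alpha$ is possible only if $\alpha$ is branching for $y$. By Lemma~\ref{lem-extension}, there is some $y\in C$.

If $x\in X$ and $x=_{<\alpha}y$, then $x\sqsubseteq_\alpha y$. So $y$ is an upper bound of $X$. Let $z$ be another upper bound, and let $y=_{<\alpha}z$. Every $x\in X\cap(y]_\alpha$ satisfies $x\sqsubseteq_\alpha z$, and so $y\sqsubseteq_\alpha z$. Hence $y\sqsubseteq z$.
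\end{proof}

\begin{theorem}\label{thm-lattice}
Let $L$ be a stratified set over $\Gamma$.
\begin{itemize}
\item[(a)] If $L$ is a lattice model and $f$ is conditionally monotonic, then the fixed points, the pre-fixed points and the post-fixed points of $f$ each form a complete lattice under $\sqsubseteq$.
\item[(b)] If $\Gamma$ is thin and $\Fix(f)$ is a complete lattice for every stratified monotonic $f$, then $L$ is a lattice model.
\item[(c)] If $\Gamma$ is a nonzero ordinal, then $L$ is a lattice model iff some complete lattice order $\preceq$ makes it an ER-model.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $S$ be any of the three sets. By Lemmas~\ref{lem-solutions} and~\ref{lem-sub}, $S$ is a stratified set satisfying Axioms~\ref{ax4} and~\ref{ax6}. Its strata are complete lattices, by Lemma~\ref{lem-solutions}, Theorem~\ref{thm-Tar} and the sentence following that theorem. A level that is branching for $x$ in $S$ is branching for $x$ in $L$. So $S$ is a lattice model, and Lemma~\ref{lem-complete} applies.

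(b) By Theorem~\ref{thm-converse}, $L$ is a model. Lemma~\ref{lem-lift}, applied to identity functions, shows that its strata are complete lattices. Reversing all the preorders gives a stratified set with the same stratified monotonic functions and the reverse lexicographic order. By Theorem~\ref{thm-converse}, this is a model too. A branching level of $x$ belongs to the support of $x$ in at least one of the two models. So the branching levels of $x$ form a well-founded set.

(c) One direction is Proposition~\ref{prop-ER}. For the other, let $L$ be a lattice model and take $\preceq$ to be $\sqsubseteq$. This is a complete lattice order by Lemma~\ref{lem-complete}.

Given $\alpha$, put $C_\beta=L$ for $\beta\le\alpha$ and $C_\beta=\{y:\beta\notin\supp(y)\}$ for $\beta>\alpha$. This is a local condition. By Lemma~\ref{lem-extension} with $D=\dn\alpha$, each class $[x]_\alpha$ contains an element of $C$, and such an element is $\sqsubseteq$-least in the class. Dually, each class has a greatest element. The supremum of a nonempty subset of a class lies between these two elements, so (E4) follows from Lemma~\ref{lem-basic}(a).

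For (E3), let $q$ be the supremum in $Q_\alpha(x)$ of the classes of the elements of $X$, and let $y$ be the least element of $q$. Any $\sqsubseteq_\alpha$-upper bound $z\in(x]_\alpha$ of $X$ satisfies $z\in q$ or $y\sqsubset_\alpha z$. In both cases $y\sqsubseteq_\alpha z$ and $y\sqsubseteq z$.
\end{proof}

So, over a thin poset, complete lattices of fixed points require all the branching levels of an element to be well-founded. Least fixed points require this only of its support.

\section{Logic Programs over Dense Time}\label{sec-application}

We give an application in which the levels are the real numbers. Let $Z$ be a set of atoms, and let $H$ be the Hahn product over $\mathbb R$ in which each $P_t$ is the power set of $Z$. An element $x\in H$ is an \emph{interpretation}. The times in its support, which we call \emph{active}, form a well-ordered set. A \emph{program} consists of an input $e\in H$, a set of instantaneous rules, and finitely many timers.
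\begin{itemize}
\item An \emph{instantaneous rule} has a head $p\in Z$, a nonempty body $B\subseteq Z$, and a guard $\varphi(x,t)$. The guard is any condition that depends only on $t$ and on the restriction of $x$ to $(-\infty,t)$, and it may involve negation. The rule derives $p$ at time $t$ if $B\subseteq x(t)$ and $\varphi(x,t)$ holds.
\item A \emph{timer} has a head $p\in Z$ and a delay $d(x,s)>0$ that depends only on $s$ and on the restriction of $x$ to $(-\infty,s]$. It derives $p$ at time $t$ if $t=s+d(x,s)$ for some active time $s$, and no time in $(s,t)$ is active.
\end{itemize}
Let $T(x)(t)$ consist of $e(t)$ and of the atoms derived from $x$ at time $t$. We say that $x$ \emph{satisfies} the program if $T(x)(t)\subseteq x(t)$ for all $t$. Delays need not be bounded away from $0$, so active times may accumulate, and rules may be recursive within a single instant.

The operator $T$ need not be monotonic with respect to $\sqsubseteq$. Take one atom, empty input, no instantaneous rules, and one timer with delay $1$. If $x$ and $y$ have supports $\{0\}$ and $\{0,\frac12\}$, then $T(x)$ and $T(y)$ have supports $\{1\}$ and $\{\frac32\}$. So $x$ is strictly below $y$, while $T(y)$ is strictly below $T(x)$.

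\begin{proposition}
Every program is satisfied by a $\sqsubseteq$-least interpretation, and this is the least fixed point of $T$.
\end{proposition}

\begin{proof}
We first check that $T$ maps $H$ into $H$. Instantaneous rules derive atoms only at active times. Suppose that a timer fires from two active times $s<s'$. Then
\[
s+d(x,s)\le s'<s'+d(x,s').
\]
So its firing times are the image of a well-ordered set under a strictly increasing map. The support of $T(x)$ is therefore contained in a finite union of well-ordered sets.

The value $T(x)(t)$ depends only on the restriction of $x$ to $(-\infty,t]$. When the restriction to $(-\infty,t)$ is fixed, this value is monotonic in $x(t)$. Hence $T$ is stratified monotonic. By Proposition~\ref{prop-Hahn} and Theorem~\ref{thm-main}, it has a least pre-fixed point $m$, with $T(m)=m$. Thus $m$ satisfies the program. Any $x$ that satisfies the program has $T(x)\sqsubseteq x$, and so $m\sqsubseteq x$.
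\end{proof}

When $Z\neq\emptyset$, the poset $(H,\sqsubseteq)$ has no greatest element, since every interpretation has an inactive time. As in Example~\ref{ex-N}, it is therefore not the lexicographic order of any ER-model.

\section{Related Work}\label{sec-related}

The setting of this paper, including Axiom~\ref{ax1} and the notion of a function that is monotonic at each level, comes from~\cite{ER15}. \'Esik~\cite{Esi15} represents the models of a variant of those axioms as inverse limits and proves that the fixed points form a complete lattice. The lexicographic lattice structures of~\cite{CCR20} give a simpler framework, in which least fixed points exist and the pre-fixed and post-fixed points form complete lattices. In all three papers the lexicographic order is a complete lattice, so none of them covers Example~\ref{ex-N} or Section~\ref{sec-application}. Theorem~\ref{thm-lattice}(a) extends their type of conclusion to partially ordered levels. Theorem~\ref{thm-converse} shows that any conditions which guarantee least fixed points on a set satisfying (E1) and (E2) must imply our axioms.

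The use of directed-complete strata in place of lattices is due to Breuvart~\cite[Proposition 3]{Bre18}, who obtains a fixed point by induction over the levels. Partially ordered levels appear in the work of Vennekens, Gilis and Denecker~\cite{VGD06}, on product lattices over well-founded posets. Their components of a stratifiable operator correspond to our local functions, and they have an analogue of Theorem~\ref{thm-main}(c) for the pointwise order. They show by an example over $\mathbb Z$ that their result needs well-foundedness. Our theorem moves that requirement from the set of levels to the individual elements. For powers of a complete lattice indexed by a well-founded poset, Lemma~\ref{lem-complete} is a theorem of Crapo~\cite{Cra78}.

Axiom~\ref{ax4} and the method of Lemma~\ref{lem-extension} come from ultrametric fixed point theory. Priess-Crampe and Ribenboim~\cite{PC90,PR93} proved that strictly contracting maps on spherically complete spaces have unique fixed points. Petalas and Vidalis~\cite{PV93} showed that a nonexpansive map has either a fixed point or a minimal invariant ball. Results for strictly causal functions on signals were obtained by Naundorf~\cite{Nau00} and by Matsikoudis and Lee~\cite{ML13}. Over a linear order, strict contraction makes every local function constant, whereas we allow monotonic feedback within a level. For linearly ordered distances, the fixed point property for strictly contracting maps is known to characterize spherical completeness, and this is known to fail for partially ordered distances (see~\cite{ML13}). The last step of Lemma~\ref{lem-spherical} adapts the usual proof of that characterization. Claims 1--3 are what extend it to thin posets.

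Converses to order-theoretic fixed point theorems go back to Davis~\cite{Dav55} and Markowsky~\cite{Mar76}. Markowsky's characterization is the case of Theorem~\ref{thm-converse} in which there is a single level, and we use it within each stratum. We know of no earlier converse for the stratified theory.

\section{Conclusions}\label{sec-conclusions}

We have extended the least fixed point theorem of~\cite{ER15} to arbitrary partial orders of levels, without any lattice structure. Over linear orders, and more generally over thin posets, its hypotheses are necessary as well as sufficient.

Two questions remain, both about levels that are not linearly ordered. We do not know whether Axiom~\ref{ax4} is necessary over uncountable posets that have no infinite antichain but are not thin, such as the product $\omega\times\omega_1$. Over posets with an infinite antichain it is not necessary, by Proposition~\ref{prop-antichain}, and it would be interesting to find the weaker completeness condition that takes its place.

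\begin{thebibliography}{VGD06}

\bibitem[Bre18]{Bre18} F. Breuvart. Refining properties of filter models: sensibility, approximability and reducibility. arXiv:1801.05153, 2018.

\bibitem[CCR20]{CCR20} A. Charalambidis, G. Chatziagapis, and P. Rondogiannis. A fixed point theorem on lexicographic lattice structures. In \emph{Proceedings of LICS 2020}, pages 301--311, 2020.

\bibitem[C\'ER14]{CER14} A. Charalambidis, Z. \'Esik, and P. Rondogiannis. Minimum model semantics for extensional higher-order logic programming with negation. \emph{Theory and Practice of Logic Programming}, 14:725--737, 2014.

\bibitem[Cra78]{Cra78} H. Crapo. Lexicographic partial order. \emph{Transactions of the AMS}, 243:37--51, 1978.

\bibitem[Dav55]{Dav55} A. C. Davis. A characterization of complete lattices. \emph{Pacific Journal of Mathematics}, 5:311--319, 1955.

\bibitem[Dil50]{Dil50} R. P. Dilworth. A decomposition theorem for partially ordered sets. \emph{Annals of Mathematics}, 51:161--166, 1950.

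\bibitem[\'Esi15]{Esi15} Z. \'Esik. A representation theorem for stratified complete lattices. arXiv:1503.05124, 2015.

\bibitem[\'ER15]{ER15} Z. \'Esik and P. Rondogiannis. A fixed point theorem for non-monotonic functions. \emph{Theoretical Computer Science}, 574:18--38, 2015. arXiv:1402.0299.

\bibitem[KP18]{KP18} A. Khamsi and M. Pouzet. A fixed point theorem for commuting families of relational homomorphisms. arXiv:1805.02594, 2018.

\bibitem[Mar76]{Mar76} G. Markowsky. Chain-complete posets and directed sets with applications. \emph{Algebra Universalis}, 6:53--68, 1976.

\bibitem[ML13]{ML13} E. Matsikoudis and E. A. Lee. The fixed-point theory of strictly contracting functions on generalized ultrametric semilattices. In \emph{Proceedings of FICS 2013}. arXiv:1309.0894.

\bibitem[Nau00]{Nau00} H. Naundorf. Strictly causal functions have a unique fixed point. \emph{Theoretical Computer Science}, 238:483--488, 2000.

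\bibitem[PV93]{PV93} C. Petalas and T. Vidalis. A fixed point theorem in non-Archimedean vector spaces. \emph{Proceedings of the AMS}, 118:819--821, 1993.

\bibitem[PC90]{PC90} S. Priess-Crampe. Der Banachsche Fixpunktsatz f\"ur ultrametrische R\"aume. \emph{Results in Mathematics}, 18:178--186, 1990.

\bibitem[PR93]{PR93} S. Priess-Crampe and P. Ribenboim. Fixed points, combs and generalized power series. \emph{Abh. Math. Sem. Univ. Hamburg}, 63:227--244, 1993.

\bibitem[RW05]{RW05} P. Rondogiannis and W. W. Wadge. Minimum model semantics for logic programs with negation-as-failure. \emph{ACM Transactions on Computational Logic}, 6(2):441--467, 2005.

\bibitem[Tar55]{Tar55} A. Tarski. A lattice-theoretical fixpoint theorem and its applications. \emph{Pacific Journal of Mathematics}, 5:285--309, 1955.

\bibitem[VGD06]{VGD06} J. Vennekens, D. Gilis, and M. Denecker. Splitting an operator: algebraic modularity results for logics with fixpoint semantics. \emph{ACM Transactions on Computational Logic}, 7(4):765--797, 2006.

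\end{thebibliography}

\end{document}
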